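# A pointwise proof of the nonlocal Gagliardo–Nirenberg–Sobolev inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Foghem's Sobolev inequality for $p$-Lévy kernels by applying Chebyshev's inequality once, at a level proportional to $|u(x)|$, and integrating in $x$. The proof uses no decomposition into level sets and no convexity. It gives a smaller constant, covers non-radial kernels, and needs only a doubling condition in place of Foghem's growth condition.

## 1. The theorem

Let $d\ge1$ and $1\le p<\infty$, and let $\nu:\mathbb R^d\setminus\{0\}\to[0,\infty)$ be measurable. For measurable $u:\mathbb R^d\to\mathbb R$ put

$$
[u]^p=\iint |u(x)-u(x-h)|^p\,\nu(h)\,dh\,dx .
$$

The space $W^p_\nu$ consists of the $u\in L^p$ with $[u]<\infty$, with norm $(\|u\|_p^p+[u]^p)^{1/p}$. All function spaces are over $\mathbb R^d$. Let $B_r$ be the open ball centred at $0$ of **volume** $r$, and set

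$$
T(r)=\int_{B_r^c}\nu(h)\,dh,\qquad w(r)=\big(rT(r)\big)^{1/p}.
$$

Foghem's assumptions are as follows.

- **(A)** The kernel $\nu$ is radial, $\int\min(1,|h|^p)\,\nu(h)\,dh<\infty$, and there is $\kappa\in(0,1]$ such that $\kappa\nu(h)\le\nu(h')$ whenever $|h|\ge|h'|$.
- **(B)** The map $r\mapsto1/w(1/r)$ is a bijection of $[0,\infty)$, and its inverse $\phi$ is convex with $\phi(0)=0$.
- **(C)** The function $s\mapsto\phi(s^{1/p})$ is convex, and there is $\theta>0$ such that $\phi(\theta a/b)\le\phi(a)/\phi(b)$ for $0<a\le b$.

By (B), $\phi$ is an increasing bijection of $[0,\infty)$ with $w(1/\phi(s))=1/s$. Raising this identity to the power $p$ gives

$$
s^p\,T\big(1/\phi(s)\big)=\phi(s)\qquad(s>0).\tag{1}
$$

The Orlicz space $L^\phi$ consists of the $u$ for which

$$
\|u\|_\phi=\inf\Big\{\lambda>0:\int\phi(|u|/\lambda)\,dx\le1\Big\}
$$

is finite.

**Theorem 1** (Foghem [3, Theorem 1.1]). *Assume (A), (B) and (C). For $t\ge2$ let*

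$$
\Theta_t=t\,\big[2\kappa^2C_p(t)\,\phi(\theta/t)\big]^{-1/p},\qquad C_p(t)=\frac{t^p-2}{t^p-1}.
$$

*Then $\|u\|_\phi\le\Theta_t[u]$ for all $u\in L^\phi$. Moreover, the embeddings $W^p_\nu\hookrightarrow L^\phi$ and $W^{1,p}\hookrightarrow L^\phi$ are continuous.*

When $p=1$ one takes $t>2$, so that $\Theta_t$ is finite.

### Previous proofs

The only proof I know of Theorem 1 in full generality is Foghem's. It adapts the argument of Savin and Valdinoci [5] for the fractional kernel $|h|^{-d-\sigma p}$; see also [2, Section 6]. It starts from a lower bound for the mass of $\nu$ outside a set of given measure, and continues with four steps:

1. decomposing the energy over pairs of layers $\{t^k<|u|\le t^{k+1}\}$;
2. resumming the resulting double series and absorbing an error term;
3. proving an inequality for sequences by Jensen's inequality;
4. reassembling the layers by the triangle inequality in a second Orlicz space.

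Other arguments are known in special cases.

- For the fractional kernel, Brezis gave a short pointwise proof; see [4, Proposition 15.5] or [3, Theorem 3.6]. It averages over a ball, applies Jensen's inequality twice, and chooses the radius to balance two terms.
- For $p=1$, Wang and Wang [7, Section 2] derive Orlicz–Sobolev inequalities from isoperimetric inequalities, using the coarea formula and Chebyshev's inequality.
- For $p=2$ and non-integrable kernels, Arora and Jarohs [1, Theorems 1.1 and 1.3] prove Orlicz embeddings by a level-set method. They assume a scaling condition on the kernel that makes their Orlicz function doubling.

### What is new

We keep the lower bound for the mass of $\nu$, which we reprove, and replace all four steps by a single pointwise estimate, (4) below. This proves the following stronger statement.

**Theorem 2.** *Assume (A), and let $\phi$ be an increasing bijection of $[0,\infty)$ satisfying (1). Suppose that for some $t>1$ and $\delta>0$,*

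$$
\phi(s/t)\ge\delta\,\phi(s)\qquad\text{for all }s>0.\tag{D}
$$

*If $u$ is measurable and $|\{|u|>a\}|<\infty$ for every $a>0$, then*

$$
\|u\|_\phi\le\Lambda\,[u],\qquad \Lambda=\frac1{(t-1)(\kappa\delta)^{1/p}}.\tag{2}
$$

Condition (D) is the usual doubling condition.

The ingredients of the proof are classical. Step 1 is the bathtub principle, as in [6, Lemma A.1] and [3, Lemma 3.1]. The idea of seeking a pointwise bound comes from Brezis's proof. Normalising $\int\phi(|u|)$ before using Chebyshev's inequality is standard; see for example [7]. The contribution here is to let the level in Chebyshev's inequality depend on $x$. Identity (1) then produces $\phi$ directly.

## 2. The proof

**Proof of Theorem 2.**

*Step 1: the kernel.* We claim that

$$
\int_{E^c}\nu\ \ge\ \kappa\,T(r)\qquad\text{whenever }|E|\le r.\tag{3}
$$

Let $B=B_r$ and $m=\inf_{B\setminus\{0\}}\nu$. Then $|B\setminus E|\ge|E\setminus B|$, and $\kappa\nu\le m$ outside $B$ by (A). Hence

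$$
\int_{B\setminus E}\nu\ \ge\ m\,|B\setminus E|\ \ge\ m\,|E\setminus B|\ \ge\ \kappa\int_{E\setminus B}\nu .
$$

Adding $\int_{(B\cup E)^c}\nu$ to both ends gives (3), since $\kappa\le1$.

*Step 2: the pointwise estimate.* Suppose first that $u$ is bounded, vanishes outside a set of finite measure, and is not zero almost everywhere. Then $\lambda\mapsto\int\phi(|u|/\lambda)$ decreases strictly and continuously from $\infty$ to $0$. Both sides of (2) are homogeneous, so we may assume that $\|u\|_\phi=1=\int\phi(|u|)$.

Fix $x$ with $u(x)\ne0$, and put

$$
s=|u(x)|/t,\qquad E=\{h:|u(x-h)|>s\}.
$$

Chebyshev's inequality gives $|E|\le1/\phi(s)$. For $h\notin E$ we have $|u(x)-u(x-h)|\ge(t-1)s$. Using (3), (1) and (D) in turn,

$$
\begin{aligned}
\int|u(x)-u(x-h)|^p\,\nu(h)\,dh
&\ \ge\ \kappa(t-1)^p\,s^p\,T\big(1/\phi(s)\big)\\
&\ =\ \kappa(t-1)^p\,\phi(s)\\
&\ \ge\ \kappa\delta(t-1)^p\,\phi(|u(x)|).
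\end{aligned}\tag{4}
$$

The resulting bound is trivial when $u(x)=0$. Integrating it in $x$ gives $[u]^p\ge\kappa\delta(t-1)^p$, which is (2).

*Step 3: truncation.* For general $u$, let $u_n=\min\{n,(|u|-1/n)_+\}$. Each $u_n$ is bounded and vanishes outside a set of finite measure. It is a $1$-Lipschitz function of $u$, so $[u_n]\le[u]$. For any $\lambda>\Lambda[u]$, Step 2 therefore gives $\int\phi(u_n/\lambda)\le1$. Since $u_n\uparrow|u|$, monotone convergence gives $\int\phi(|u|/\lambda)\le1$. This proves (2). ∎

**Proof of Theorem 1.** Taking $a=s/t$ and $b=s$ in (C) gives (D) with $\delta=\phi(\theta/t)$. For $t\ge2$,

$$
\Big(\frac{\Lambda}{\Theta_t}\Big)^p=\frac{2\kappa\,C_p(t)}{t^p(t-1)^p}<1 .
$$

By Chebyshev's inequality, Theorem 2 applies to every $u\in L^\phi$ and to every $u\in L^p$. The first case gives $\|u\|_\phi\le\Theta_t[u]$, and the second gives $W^p_\nu\hookrightarrow L^\phi$.

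Finally, for $u\in W^{1,p}$ we have the standard bound $\|u-u(\cdot-h)\|_p\le\min\{2\|u\|_p,\,|h|\,\|\nabla u\|_p\}$. Hence

$$
[u]^p\le\max\{2\|u\|_p,\|\nabla u\|_p\}^p\int\min(1,|h|^p)\,\nu(h)\,dh ,
$$

so $W^{1,p}\hookrightarrow W^p_\nu\hookrightarrow L^\phi$. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### Non-radial kernels

Foghem also proves a version for arbitrary measurable $\nu\ge0$ [3, Theorem 3.10]. In it, (A) is dropped, $\kappa=1$, and $T$ is redefined as

$$
T(r)=\int_{\{\nu<m(r)\}}\nu,\qquad m(r)=\inf\{a>0:|\{\nu>a\}|\le r\}.
$$

Our proof of Theorem 2 used (A) only to obtain (3), so it suffices to check (3) for this $T$.

If $m(r)=0$, there is nothing to prove. Otherwise let $0<m<m(r)$ and $B=\{\nu>m\}$. Then $|B|>r$, with $\nu>m$ on $B$ and $\nu\le m$ outside $B$. The computation in Step 1 gives

$$
\int_{E^c}\nu\ge\int_{\{\nu\le m\}}\nu\qquad\text{whenever }|E|\le r .
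$$

Letting $m\uparrow m(r)$ yields (3) with $\kappa=1$. Thus Theorem 2 holds in this setting too, and it contains Foghem's non-radial theorem. No symmetry of $\nu$ is needed.

### The fractional kernel and Brezis's proof

Let $\nu(h)=|h|^{-d-\sigma p}$ with $0<\sigma<1$ and $\sigma p<d$. Write $c_d$ for the volume of the unit ball, and put

$$
q=\frac{dp}{d-\sigma p},\qquad\gamma=\frac d{\sigma p}\,c_d^{1+\sigma p/d}.
$$

Then $T(r)=\gamma r^{-\sigma p/d}$ and $\phi(s)=\gamma^{q/p}s^q$. Theorem 2 with $t=2$ and $\delta=2^{-q}$ gives

$$
\|u\|_q\le2^{q/p}\gamma^{-1/p}\,[u].
$$

This is the constant from Brezis's proof in [3, Theorem 3.6], multiplied by $(\sigma p/d)^{1/p}<1$.

For a general kernel, averaging over a ball as Brezis does produces $r\inf_{B_r}\nu$ in place of $T(r)$. These quantities need not be comparable: if $\nu$ is bounded, then as $r\to0$ the first tends to $0$ and the second to $\int\nu$. Estimate (4) integrates over all of $E^c$, and so captures the whole tail $T(r)$.

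### The growth condition

Foghem asks whether the growth condition in (C) can be improved [3, Open Question (i)]. Theorem 2 shows that doubling suffices for every $p\geq 1$. Conditions of doubling type appear earlier in [7] for $p=1$ and in [1] for $p=2$.

Doubling is strictly weaker than (C). The critical function $\max(s^{q_1},s^{q_2})$ of [3, Example 2.9], with $q_1<q_2$, satisfies (D) with $\delta=t^{-q_2}$. It violates (C), as one sees by taking $a=1$ and $b\to\infty$. Foghem treats this example by a separate argument.

The growth condition cannot be omitted altogether.

**Proposition 3.** *For $d=1$ and $p=2$, there is a kernel satisfying (A), (B) and the convexity requirement in (C) for which $\|u\|_\phi/[u]$ is unbounded on $L^\phi\setminus\{0\}$.*

*Proof.* Let

$$
\nu(h)=\int_0^1\frac{a\,da}{(1+2a|h|)^2}.
$$

This kernel is radially decreasing and integrable, and direct integration gives

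$$
T(r)=\frac{\log(1+r)}r,\qquad w(r)^2=\log(1+r),\qquad\phi(s)=\frac1{e^{1/s^2}-1}\le s^2 .
$$

The derivative of $s\mapsto\phi(\sqrt s)$ is $(z/\sinh z)^2$ with $z=1/(2s)$, which increases with $s$. So $\phi(\sqrt s)$ is convex, and hence so is $\phi$. Also,

$$
\nu(h)=-T'(2|h|)\le\frac{\log(1+2|h|)}{4h^2}.
$$

For $R\ge2$ let $u_R(x)=\max\{0,\log(R/|x|)\}$. Then $\|u_R\|_2^2=4R$, so $u_R\in L^\phi$. By scaling,

$$
\int\big(\log|x|-\log|x-h|\big)^2\,dx=c\,|h|,\qquad c=\int\log^2|1-1/x|\,dx<\infty .
$$

Therefore $\|u_R-u_R(\cdot-h)\|_2^2\le C\min(|h|,R)$, and

$$
[u_R]^2\le C\int_0^\infty\min(h,R)\,\frac{\log(1+2h)}{h^2}\,dh\le C'\log^2R ,
$$

with $C$ and $C'$ independent of $R$.

On the other hand, $u_R\ge\frac12\log R$ almost everywhere on $F=(-\sqrt R,\sqrt R)$, and $\|\mathbf 1_F\|_\phi=1/\phi^{-1}(1/|F|)=w(|F|)$. Thus

$$
\|u_R\|_\phi^2\ge\tfrac14\log^2R\cdot\log(1+2\sqrt R)\ge\tfrac18\log^3R .
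$$

Letting $R\to\infty$ completes the proof. ∎
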